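\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\lap}{\triangle}
\newcommand{\gr}{\nabla f}
\newcommand{\vol}{\,Vol_{\eta}}

\begin{document}

\begin{abstract}
The Lichnerowicz estimate $\lambda_1\ge\frac{n}{n+2}k_0$ for the sub-Laplacian of a compact quaternionic contact manifold of dimension $4n+3$ is known for $n>1$. For $n=1$ it is known under the additional assumption that the $P$-function of the eigenfunctions is non-negative. We show that this assumption cannot be removed: the estimate fails for explicit conformal deformations of the 3-Sasakian seven-sphere. We then prove a sharp estimate in dimension seven which involves neither the $P$-function nor derivatives of the curvature. If $Ric+6T^0\ge k_0g$ and $Ric\le k_1g$, then $\lambda_1\ge\frac13k_0-\frac13(k_1-k_0)$, with equality only on the 3-Sasakian sphere. A correction of first order in $k_1-k_0$ is unavoidable. For constant qc-scalar curvature we obtain a sharp estimate from a lower curvature bound alone.
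\end{abstract}

\title[The first eigenvalue in dimension seven]{The first eigenvalue of the sub-Laplacian on a seven dimensional quaternionic contact manifold: a counterexample and a sharp lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Lichnerowicz \cite{Li} and Obata \cite{O}, the round sphere is the unique minimizer of the first eigenvalue of the Laplacian among compact Riemannian manifolds with a given positive lower Ricci bound. The CR version of the eigenvalue estimate is due to Greenleaf \cite{Gr} and to Li and Luk \cite{LL}. In CR dimension three the known proofs need a further hypothesis, either on the derivatives of the torsion \cite{LL} or on the sign of the Paneitz operator \cite{Chi}.

The quaternionic contact (qc) version was found by Ivanov, Petkov and Vassilev \cite{IPV1}. They showed that on a compact qc manifold of dimension $4n+3>7$ the inequality
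\[
Ric+\frac{2(4n+5)}{2n+1}T^0+\beta_nU\ge k_0g,\qquad k_0>0,
\]
where $T^0,U$ are the torsion tensors of the Biquard connection and $\beta_n$ is an explicit constant, implies that the first positive eigenvalue of the sub-Laplacian satisfies $\lambda_1\ge\frac n{n+2}k_0$. They settled the case of equality in \cite{IPV3}. For $n=1$ the tensor $U$ vanishes, and the corresponding statement would read
\begin{equation}\label{naive}
Ric+6T^0\ge k_0g\quad\Longrightarrow\quad\lambda_1\ge\tfrac13k_0.
\end{equation}
In \cite{IPV2} this was proved under the assumption that the $P$-function of every eigenfunction is non-negative, see \eqref{Pdef} and \eqref{Pint} below. That assumption holds automatically if $n>1$, and it holds on 3-Sasakian seven-manifolds. Under the same assumption Mohamed and Vassilev \cite{MV} characterized the case of equality. Petkov \cite{P} obtained $\lambda_1\ge\frac13k_0$ from a different condition, which contains second derivatives of the scalar curvature and of the torsion. We also mention the estimates for other classes of sub-Riemannian manifolds in \cite{BK,Hl}, and the refinements for 3-Sasakian manifolds in \cite{NS}.

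These works leave open whether \eqref{naive} holds as it stands. Our first result, in the case $\alpha=6$, shows that it does not. Thus $n>1$ is the exact range of validity of the theorem of \cite{IPV1}.

\begin{thrm}\label{counter}
Let $\eta$ be the standard 3-Sasakian structure on $S^7=\{(q_1,q_2)\in\mathbb H^2:|q_1|^2+|q_2|^2=1\}$ and let $0\le\alpha<8$. There are a polynomial $v$ and constants $c_1,c_2>0$ such that, for all small $\varepsilon>0$, the qc structure
\[
\bar\eta=\big(1+\varepsilon v(|q_1|^2)\big)^{-1}\eta
\]
satisfies
\[
\overline{Ric}+\alpha\bar T^0\ge(12-c_1\varepsilon^2)\,\bar g\qquad\text{and}\qquad\bar\lambda_1\le4-c_2\varepsilon .
\]
In particular, \eqref{naive} fails for qc structures arbitrarily $C^\infty$-close to the standard one.
\end{thrm}

It follows that the $P$-function of a first eigenfunction can be negative, and that the Obata type theorem of \cite{MV} also needs its extra hypothesis, see Corollary~\ref{Pneg}. This is unlike the CR case, where the Paneitz operator is non-negative on the whole conformal class of the sphere.

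Our second result extends the theorem of \cite{IPV1} to dimension seven, with a correction term and with no assumption on the $P$-function.

\begin{thrm}\label{main}
Let $(M,g,\mathbb Q)$ be a compact qc manifold of dimension seven. Suppose that for some positive constants $k_0,k_1$ and all horizontal vectors $X$ we have
\begin{equation}\label{cond}
Ric(X,X)+6T^0(X,X)\ge k_0g(X,X),\qquad Ric(X,X)\le k_1g(X,X).
\end{equation}
Then the first positive eigenvalue of the sub-Laplacian satisfies
\begin{equation}\label{est}
\lambda_1\ge\frac13k_0-\frac13(k_1-k_0).
\end{equation}
Equality holds if and only if $k_0=k_1$ and $M$ is qc-homothetic to the 3-Sasakian sphere.
\end{thrm}

In the examples of Theorem~\ref{counter} with $\alpha=6$ one can take $k_1-k_0=O(\varepsilon)$, while $\frac13k_0-\lambda_1\ge\frac12c_2\varepsilon$. Hence the last term of \eqref{est} cannot be replaced by one which is $o(k_1-k_0)$.

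If the qc-scalar curvature is constant, we can dispense with both the upper bound and the correction term, at the cost of a larger coefficient of the torsion.

\begin{thrm}\label{csc}
Let $(M,g,\mathbb Q)$ be a compact qc manifold of dimension seven with constant qc-scalar curvature. If
\[
Ric(X,X)+14T^0(X,X)\ge k_0g(X,X)
\]
for a positive constant $k_0$ and all horizontal $X$, then $\lambda_1\ge\frac13k_0$. Equality holds if and only if $Ric=k_0g$ and $M$ is qc-homothetic to the 3-Sasakian sphere.
\end{thrm}

The proofs of Theorems~\ref{main} and \ref{csc} start from the horizontal Bochner formula of \cite{IPV1} and from the vertical Bochner formula used by Petkov \cite{P}, who follows \cite{LL}. In \cite{P} the integrations by parts move derivatives onto the curvature. We move all derivatives off the curvature, and absorb the resulting terms into the squares which the two formulas provide.

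Some questions remain. The estimate \eqref{est} is informative only when $k_1<2k_0$, and we do not claim that the coefficient of $k_1-k_0$, or the number $14$ in Theorem~\ref{csc}, is optimal. We do not know whether the first inequality in \eqref{cond} alone gives $\lambda_1\ge ck_0$ with a universal $c>0$, necessarily less than $\frac13$. Nor do we know whether \eqref{naive} becomes true when $6$ is replaced by a sufficiently large number.

\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are connected and have no boundary. The letters $X,Y,Z$ stand for horizontal vectors.
\item $\{e_1,\dots,e_4\}$ is a local orthonormal frame of the horizontal space, and repeated vectors $e_a$, $e_b$ are summed over.
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\sum_s$ is the sum over $s=1,2,3$.
\item Bilinear forms on the horizontal space are identified with endomorphisms by means of $g$. We put $g(\Psi,\Psi')=\Psi(e_a,e_b)\Psi'(e_a,e_b)$ and $|\Psi|^2=g(\Psi,\Psi)$.
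\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds of dimension seven}

This section lists the known facts that we need, specialized to $n=1$. They come from \cite{Biq,D,IMV,IV}, and the notation is that of \cite{IPV1,IPV2}.

\subsection{The Biquard connection}
A qc structure on a seven-manifold $M$ consists of a rank four distribution $H$, a metric $g$ on $H$ and a rank three bundle $\mathbb Q$ of endomorphisms of $H$. Locally, $\mathbb Q$ is spanned by orthogonal almost complex structures with $I_1I_2=-I_2I_1=I_3$, and $H$ is the kernel of a form $\eta=(\eta_1,\eta_2,\eta_3)$ with
\[
d\eta_s(X,Y)=2g(I_sX,Y)=2\omega_s(X,Y).
\]
As in \cite{IPV1,IPV2}, the definition includes Duchemin's condition \cite{D}: there are Reeb vector fields $\xi_s$ with $\eta_s(\xi_r)=\delta_{sr}$ and $(\xi_s\lrcorner d\eta_r)_{|H}=-(\xi_r\lrcorner d\eta_s)_{|H}$. They span the vertical space $V$, and $g$ is extended so that they are orthonormal and orthogonal to $H$. A \emph{qc-homothety} multiplies $\eta$, and hence $g_{|H}$, by a positive constant.

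The Biquard connection $\nabla$ preserves $g$, the splitting $H\oplus V$, the bundle $\mathbb Q$ and the identification $\xi_s\leftrightarrow I_s$. Its torsion satisfies $T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s$. Around each point there is a frame in which $e_a$, $I_s$ and $\xi_s$ are parallel at that point \cite[Lemma 4.5]{IMV}. We differentiate in such frames without further comment.

\subsection{Torsion and curvature}
For $\xi\in V$ the torsion endomorphism $T_\xi=T(\xi,\cdot)$ of $H$ is symmetric and trace-free. It is determined by a symmetric trace-free tensor $T^0$ on $H$:
\begin{gather}
T(\xi_s,X,Y)=g(T_{\xi_s}X,Y)=-\tfrac14\big[T^0(I_sX,Y)+T^0(X,I_sY)\big],\label{tor}\\
T^0(X,Y)+\sum_sT^0(I_sX,I_sY)=0.\label{propt}
\end{gather}
In particular $\sum_sT(\xi_s,I_sX,Y)=T^0(X,Y)$. Let $R$ be the curvature of $\nabla$. The qc-Ricci tensor $Ric(X,Y)=R(e_a,X,Y,e_a)$ and the normalized qc-scalar curvature $S=\frac1{24}Ric(e_a,e_a)$ satisfy
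\begin{equation}\label{ric}
Ric=6Sg+4T^0.
\end{equation}
On the unit 3-Sasakian sphere $T^0=0$, $S=2$ and $\lambda_1=4$.

We write
\begin{equation}\label{Ddef}
\begin{aligned}
D(X)&=(\nabla_{e_a}T^0)(e_a,X),\\
D_s(X)&=(\nabla_{e_a}T)(\xi_s,e_a,X)=-\tfrac14\big[(\nabla_{e_a}T^0)(I_se_a,X)+D(I_sX)\big].
\end{aligned}
\end{equation}
With $\rho_s=\frac14R(\cdot,\cdot,e_a,I_se_a)$, Theorem 3.1 of \cite{IV} (see also \cite[Section 2]{IPV2}) gives
\begin{multline}\label{curv}
R(\xi_i,X,Y,Z)=-\tfrac14\big[(\nabla_YT^0)(I_iZ,X)+(\nabla_YT^0)(Z,I_iX)\big]
+\tfrac14\big[(\nabla_ZT^0)(I_iY,X)+(\nabla_ZT^0)(Y,I_iX)\big]\\
+\omega_j(X,Y)\rho_k(I_iZ,\xi_i)-\omega_k(X,Y)\rho_j(I_iZ,\xi_i)
-\omega_j(X,Z)\rho_k(I_iY,\xi_i)+\omega_k(X,Z)\rho_j(I_iY,\xi_i)\\
-\omega_j(Y,Z)\rho_k(I_iX,\xi_i)+\omega_k(Y,Z)\rho_j(I_iX,\xi_i),
\end{multline}
where
\begin{equation}\label{rho}
\rho_i(I_kX,\xi_j)=-\rho_i(I_jX,\xi_k)=N_i(X):=\tfrac1{36}\big[-6\,dS(X)+5D(X)+3(\nabla_{e_a}T^0)(I_ie_a,I_iX)\big].
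\end{equation}

\subsection{The Ricci identities and the divergence theorem}
For a smooth function $f$ let $\gr$ be the horizontal gradient, $\lap f=-\nabla^2f(e_a,e_a)$ the sub-Laplacian and $f_s=df(\xi_s)$. The Ricci identities that we use are
\begin{equation}\label{ricid}
\begin{aligned}
&\nabla^2f(X,Y)-\nabla^2f(Y,X)=-2\sum_sf_s\,\omega_s(X,Y),\\
&\nabla^2f(X,\xi_s)-\nabla^2f(\xi_s,X)=T(\xi_s,X,\gr),\\
&\nabla^3f(\xi_i,X,Y)=\nabla^3f(X,Y,\xi_i)-\nabla^2f(T_{\xi_i}X,Y)-\nabla^2f(X,T_{\xi_i}Y)\\
&\hskip1.6in-(\nabla_XT)(\xi_i,Y,\gr)-R(\xi_i,X,Y,\gr).
\end{aligned}
\end{equation}
The first of them gives
\begin{equation}\label{xi}
\nabla^2f(e_a,I_se_a)=-4f_s.
\end{equation}
The form $Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^2$ is globally defined. If $M$ is compact, then $\int_M(\nabla_{e_a}\theta)(e_a)\vol=0$ for every horizontal 1-form $\theta$, see \cite{IMV}.

The $P$-form of $f$, introduced in \cite{IPV2}, is
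\begin{equation}\label{Pdef}
P_f(X)=\nabla^3f(X,e_a,e_a)+\sum_s\nabla^3f(I_sX,e_a,I_se_a)-4S\,df(X)+4T^0(X,\gr).
\end{equation}
The $P$-function of $f$ is called non-negative if
\begin{equation}\label{Pint}
\mathcal P(f):=-\int_MP_f(\gr)\vol\ge0.
\end{equation}

\subsection{Conformal transformations}
For a positive function $h$, the form $\bar\eta=h^{-1}\eta$ is again a qc structure, with $\bar g=h^{-1}g$ on $H$ and $Vol_{\bar\eta}=h^{-5}Vol_\eta$. Let $(\nabla^2h)_0$ be the trace-free symmetric part of the horizontal Hessian. The formulas of \cite[Section 3]{IMV1}, with $n=1$ and with $2h$ renamed $h$, read
\begin{equation}\label{conf}
\bar T^0=T^0+h^{-1}(\nabla^2h)_0,\qquad\bar S=hS-\tfrac12\lap h-\tfrac32h^{-1}|\nabla h|^2.
\end{equation}
The first one is an equality of bilinear forms.

\section{The Bochner formulas for the sub-Laplacian}

In this section $M$ is a compact qc manifold of dimension seven. Given $f$, we put $A=(\nabla^2f)_0$ and $\Xi=\sum_sf_s\xi_s$. By \eqref{ricid},
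\begin{equation}\label{hess}
\nabla^2f=A-\tfrac14(\lap f)g-\sum_sf_s\omega_s,\qquad|\nabla^2f|^2=|A|^2+\tfrac14(\lap f)^2+4|\Xi|^2
\end{equation}
on $H$. We define horizontal vectors $B_s$, $W$ and $B^0_s$ by
\[
g(B_s,X)=\nabla^2f(X,\xi_s),\qquad W=-\sum_sI_sB_s,\qquad B_s=\tfrac13I_sW+B_s^0.
\]
Then $\sum_sI_sB^0_s=0$, so the last decomposition is orthogonal:
\begin{equation}\label{split}
\sum_s|B_s|^2=\tfrac13|W|^2+\sum_s|B_s^0|^2.
\end{equation}

The first lemma is essentially contained in \cite{IPV1,IPV2}. We include the short proof.

\begin{lemma}\label{hor}
For all smooth functions $f$ and $\varphi$ we have
\begin{gather}
-\int_M\sum_sf_s\,d\varphi(I_s\gr)\vol=\int_M\varphi\big[g(W,\gr)+4|\Xi|^2\big]\vol,\label{phi}\\
\int_Mg(W,\gr)\vol=-4\int_M|\Xi|^2\vol,\label{W}\\
\int_M|A|^2\vol=\int_M\Big[\tfrac34(\lap f)^2+12|\Xi|^2-6S|\gr|^2-2T^0(\gr,\gr)\Big]\vol.\label{A}
\end{gather}
\end{lemma}

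\begin{proof}
By \eqref{xi}, the divergence of $\sum_sf_sI_s\gr$ is $g(W,\gr)+4|\Xi|^2$. This gives \eqref{phi}, and \eqref{W} is the case $\varphi=1$. Next, the Bochner formula \cite[Theorem 3.1]{IPV1} integrates to
\[
\int_M(\lap f)^2\vol=\int_M\Big[|\nabla^2f|^2+Ric(\gr,\gr)+2T^0(\gr,\gr)+4\sum_s\nabla^2f(\xi_s,I_s\gr)\Big]\vol.
\]
By \eqref{ricid} we have $\sum_s\nabla^2f(\xi_s,I_s\gr)=g(W,\gr)-T^0(\gr,\gr)$. Now \eqref{A} follows from \eqref{ric}, \eqref{hess} and \eqref{W}.
\end{proof}

The pointwise identity \eqref{point} in the next proof is equivalent to the vertical Bochner formula of \cite[Section 4]{P}. The integrated form \eqref{vert} contains no derivatives of $S$ or $T^0$.

\begin{lemma}\label{ver}
Let $\lap f=\lambda f$ and put $\beta=\sum_sT^0(B_s^0,I_s\gr)$. Then
\begin{multline}\label{vert}
\int_M\Big[\tfrac13|W|^2+\sum_s|B_s^0|^2\Big]\vol\\
=\int_M\Big[\big(\lambda+\tfrac83S\big)|\Xi|^2+\tfrac23Sg(W,\gr)+\tfrac{26}{27}T^0(W,\gr)-\tfrac89\beta+\tfrac{10}9g(T_\Xi,A)\Big]\vol.
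\end{multline}
\end{lemma}

\begin{proof}
Taking $X=Y=e_a$ in \eqref{curv} and using \eqref{Ddef} and \eqref{rho}, we find
\[
R(\xi_i,e_a,e_a,Z)=D_i(Z)+2\rho_k(I_kZ,\xi_i)+2\rho_j(I_jZ,\xi_i)=D_i(Z)-2(N_j+N_k)(I_iZ).
\]
The covariant derivative of \eqref{propt} shows that
\[
36(N_j+N_k)(X)=-12\,dS(X)+7D(X)-3(\nabla_{e_a}T^0)(I_ie_a,I_iX).
\]
For $X=I_iZ$ the right-hand side equals $-12\,dS(I_iZ)+4D(I_iZ)-12D_i(Z)$, by \eqref{Ddef}. Therefore
\[
R(\xi_i,e_a,e_a,Z)=\tfrac53D_i(Z)+\tfrac23dS(I_iZ)-\tfrac29D(I_iZ).
\]
Since $\nabla^3f(\xi_i,e_a,e_a)=-\lambda f_i$, the trace of the third identity in \eqref{ricid} becomes
\begin{equation}\label{point}
-\nabla^3f(e_a,e_a,\xi_i)=\lambda f_i-2g(T_{\xi_i},A)-\tfrac83D_i(\gr)-\tfrac23dS(I_i\gr)+\tfrac29D(I_i\gr).
\end{equation}
We multiply \eqref{point} by $f_i$, sum over $i$ and integrate. The left-hand side gives $\int_M\sum_s|B_s|^2\vol$, and the term with $dS$ is handled by \eqref{phi}. For the two remaining terms we apply the divergence theorem to the globally defined 1-forms $\sum_sf_sT(\xi_s,\cdot,\gr)$ and $\sum_sf_sT^0(\cdot,I_s\gr)$. As $T^0$ is symmetric and trace-free, \eqref{hess} and \eqref{tor} give
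\[
T^0(e_a,I_s\nabla_{e_a}\gr)=T^0(e_a,I_sAe_a)=-2g(T_{\xi_s},A).
\]
Thus
\begin{align*}
-\int_M\sum_sf_sD_s(\gr)\vol&=\int_M\Big[\sum_sT(\xi_s,B_s,\gr)+g(T_\Xi,A)\Big]\vol,\\
-\int_M\sum_sf_sD(I_s\gr)\vol&=\int_M\Big[\sum_sT^0(B_s,I_s\gr)-2g(T_\Xi,A)\Big]\vol.
\end{align*}
Finally, \eqref{propt} and \eqref{tor} yield
\[
\sum_sT^0(B_s,I_s\gr)=-\tfrac13T^0(W,\gr)+\beta,\qquad\sum_sT(\xi_s,B_s,\gr)=\tfrac13T^0(W,\gr)-\tfrac14\beta.
\]
The resulting coefficients of $T^0(W,\gr)$, $\beta$ and $g(T_\Xi,A)$ are $\frac89+\frac2{27}$, $-\frac23-\frac29$ and $-2+\frac83+\frac49$. In view of \eqref{split}, this is \eqref{vert}.
\end{proof}

We need the following pointwise bounds for the torsion terms.

\begin{lemma}\label{alg}
At every point of $M$ the following statements hold.
\begin{enumerate}[a)]
\item If $T^0\ge-\tau g$, then the eigenvalues of $T^0$ lie in $[-\tau,3\tau]$, and $|T^0|^2\le12\tau^2$.
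\item If $T^0\ge-\tau g$ or $T^0\le\tau g$, then $|T_\xi|^2\le2\tau^2|\xi|^2$ for all $\xi\in V$.
\item $\sum_s|B_s^0|^2+\frac89\beta\ge-\frac{16}{81}\big(|T^0|^2|\gr|^2-\frac43|T^0\gr|^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $T^0\ge-\tau g$. Then $T^0+\tau g$ is non-negative and has trace $4\tau$. Hence $T^0$ is a convex combination of tensors $\tau(4e\otimes e-g)$ with $|e|=1$. These have eigenvalues $3\tau,-\tau,-\tau,-\tau$, and a) follows by convexity.

For b), we rotate the frame so that $\xi=\xi_1$. For $T^0=\tau(4e\otimes e-g)$ the right-hand side of \eqref{tor} is $\tau(e\otimes I_1e+I_1e\otimes e)$, whose squared norm is $2\tau^2$. Convexity gives the claim. The same argument applied to $-T^0$ covers the case $T^0\le\tau g$.

For c), let $C_s=T^0I_s\gr$, so that $\beta=\sum_sg(B_s^0,C_s)$. By \eqref{propt} we have $\sum_sI_sC_s=T^0\gr$. Decomposing the triple $(C_s)$ as in \eqref{split}, we get $\beta=\sum_sg(B^0_s,C^0_s)$ and
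\[
\sum_s|C_s^0|^2=\sum_s|T^0I_s\gr|^2-\tfrac13|T^0\gr|^2=|T^0|^2|\gr|^2-\tfrac43|T^0\gr|^2.
\]
The claim is now the inequality $\sum_s|B_s^0+\frac49C_s^0|^2\ge0$.
\end{proof}

Both eigenvalue estimates will be deduced from the next inequality.

\begin{prop}\label{key}
Let $\lap f=\lambda f$ with $\int_M|\gr|^2\vol=1$, and suppose that $p:=\int_M|\Xi|^2\vol>0$. Let $S_0$ be a constant, $\sigma=S-S_0$, and let $\tau\ge0$ be a continuous function with $T^0\ge-\tau g$. Then
\begin{equation}\label{master}
\tfrac43p(\lambda-2S_0)\ge\int_M\Big[\min\{K_1,K_2\}|\gr|^2-\tfrac83\sigma|\Xi|^2-\frac{25}{36p}|T_\Xi|^2\Big]\vol,
\end{equation}
where
\begin{align*}
K_1&=\tfrac{16}3p\big(\sigma-\tfrac89\tau\big)-\tfrac13\big(\sigma-\tfrac{13}9\tau\big)^2-\tfrac{512}{243}\tau^2,\\
K_2&=\tfrac{16}3p\big(\sigma+\tfrac83\tau\big)-\tfrac13\big(\sigma+\tfrac{13}3\tau\big)^2.
\end{align*}
\end{prop}

\begin{proof}
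By \eqref{W}, the right-hand side of \eqref{vert} does not change when $S$ is replaced by $\sigma$. With $G=\sigma g+\frac{13}9T^0$ we can therefore write \eqref{vert} as
\begin{equation}\label{s0}
\int_M\Big[\tfrac13|W|^2-\tfrac23G(W,\gr)+\sum_s|B^0_s|^2+\tfrac89\beta\Big]\vol
=\lambda p+\int_M\Big[\tfrac83\sigma|\Xi|^2+\tfrac{10}9g(T_\Xi,A)\Big]\vol.
\end{equation}
Integrating $\frac13|W+4p\gr-G\gr|^2\ge0$ and using \eqref{W}, we obtain
\begin{equation}\label{s1}
\int_M\Big[\tfrac13|W|^2-\tfrac23G(W,\gr)\Big]\vol\ge\tfrac{16}3p^2+\int_M\Big[\tfrac83p\,G(\gr,\gr)-\tfrac13|G\gr|^2\Big]\vol.
\end{equation}
On the other side we use $\frac{10}9g(T_\Xi,A)\le\frac49p|A|^2+\frac{25}{36p}|T_\Xi|^2$. Since $\int_M(\lap f)^2\vol=\lambda$, formula \eqref{A} gives
\begin{equation}\label{s2}
\tfrac49p\int_M|A|^2\vol=\tfrac13\lambda p+\tfrac{16}3p^2-\tfrac83pS_0-\tfrac83p\int_M\big(\sigma g+\tfrac13T^0\big)(\gr,\gr)\vol.
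\end{equation}
We substitute \eqref{s1}, \eqref{s2} and Lemma~\ref{alg}\,c) in \eqref{s0}. The terms $\frac{16}3p^2$ cancel. What remains is \eqref{master} with $\min\{K_1,K_2\}|\gr|^2$ replaced by $\mathcal K(\gr,\gr)$, where $\mathcal K$ is the symmetric endomorphism
\[
\mathcal K=\tfrac{16}3p\big(\sigma+\tfrac89T^0\big)-\tfrac13\big(\sigma+\tfrac{13}9T^0\big)^2-\tfrac{16}{81}\big(|T^0|^2-\tfrac43(T^0)^2\big).
\]
By Lemma~\ref{alg}\,a), each eigenvalue of $\mathcal K$ is at least
\[
\tfrac{16}3p\big(\sigma+\tfrac89\vartheta\big)-\tfrac13\big(\sigma+\tfrac{13}9\vartheta\big)^2-\tfrac{16}{81}\big(12\tau^2-\tfrac43\vartheta^2\big)
\]
for some $\vartheta\in[-\tau,3\tau]$. This expression is concave in $\vartheta$, the coefficient of $\vartheta^2$ being $\frac{64-169}{243}$. Its values at the two endpoints are $K_1$ and $K_2$.
\end{proof}

\section{Proof of Theorem~\ref{counter}}

\subsection{Conformal factors depending on $|q_1|^2$}
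On $S^7$ let $t=|q_1|^2$ and $x=\operatorname{Re}q_1$. The horizontal space at $(q_1,q_2)$ is
\[
H=\{X=(X_1,X_2)\in\mathbb H^2:X_1\bar q_1+X_2\bar q_2=0\},
\]
and $g$ is the round metric. For $X\in H$ we have $|X_1|^2t=|X_2|^2(1-t)$, that is, $|X_1|^2=(1-t)|X|^2$. So $X\mapsto X_1$ is $\sqrt{1-t}$ times an isometry of $H$ onto $\mathbb H$, whence
\begin{equation}\label{grads}
|\nabla x|^2=1-t,\qquad|\nabla t|^2=4t(1-t).
\end{equation}
The torsion endomorphism of the sphere vanishes and $T(X,Y)$ is vertical. Consequently the Biquard and Levi-Civita connections give the same $\nabla_XX$ for horizontal $X$. For a unit vector $X\in H$, the number $\nabla^2t(X,X)$ is thus the second derivative of $t$ along the great circle tangent to $X$:
\begin{equation}\label{hesst}
\nabla^2t(X,X)=2|X_1|^2-2t=2(1-2t).
\end{equation}

Now let $\bar\eta=h^{-1}\eta$ with $h=h(t)>0$. From \eqref{conf}, \eqref{grads} and \eqref{hesst} we obtain
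\begin{equation}\label{bar}
\begin{aligned}
\bar S&=2h+2t(1-t)h''+4(1-2t)h'-6t(1-t)h^{-1}(h')^2,\\
\bar T^0&=h^{-1}h''\big[dt\otimes dt-t(1-t)g\big].
\end{aligned}
\end{equation}
With respect to $\bar g=h^{-1}g$, the eigenvalues of $\bar T^0$ are $3t(1-t)h''$ and, three times, $-t(1-t)h''$. By \eqref{ric},
\[
\tfrac16\big(\overline{Ric}+\alpha\bar T^0\big)=\bar S\bar g+\tfrac{4+\alpha}6\,\bar T^0.
\]
Take $h=1+\varepsilon v(t)$ with $v''\le0$ on $[0,1]$ and $\varepsilon>0$ small. The smallest eigenvalue of the last tensor is then
\begin{equation}\label{low}
2+\varepsilon Lv-6\varepsilon^2t(1-t)h^{-1}(v')^2,
\end{equation}
where
\[
Lv=\kappa\,t(1-t)v''+4(1-2t)v'+2v,\qquad\kappa=4+\tfrac\alpha2 .
\]

To bound $\bar\lambda_1$ from above we use the test function $x$. It is odd and $h$ is even, so $x$ has mean zero with respect to $Vol_{\bar\eta}$. The push-forward under $t$ of the normalized volume of $S^7$ is $d\mu=6t(1-t)\,dt$, and the mean of $x^2$ over a level set of $t$ is $t/4$. Since $\int_0^1t\,d\mu=\frac12$, the variational principle and \eqref{grads} give
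\begin{equation}\label{ray}
\bar\lambda_1\le\frac{\int_{S^7}h|\nabla x|^2\,h^{-5}\vol}{\int_{S^7}x^2\,h^{-5}\vol}
=4\,\frac{\int_0^1h^{-4}(1-t)\,d\mu}{\int_0^1h^{-5}t\,d\mu}=4+8\varepsilon J(v)+O(\varepsilon^2),
\end{equation}
where
\[
J(v)=\int_0^1(9t-4)v\,d\mu .
\]

\subsection{The choice of the polynomial}
\begin{lemma}\label{poly}
For $0\le\alpha<8$ there is a polynomial $v$ such that $v''<0$ and $Lv\ge0$ on $[0,1]$, and $J(v)<0$.
\end{lemma}

\begin{proof}
Let $\gamma=\frac{4+\alpha}{16+\alpha}$. Then $0<\gamma<\frac12$ and
\begin{equation}\label{gam}
4-\kappa(1-\gamma)=2-4\gamma.
\end{equation}
Write $(1-t)^\gamma=1-\sum_{m\ge1}b_mt^m$. The coefficients satisfy $b_1=\gamma$ and $(m+1)b_{m+1}=(m-\gamma)b_m$. They are positive with sum $1$, so the series converges uniformly on $[0,1]$. For $N\ge2$ put
\[
v_N=2\gamma-\sum_{m=1}^Nb_mt^m.
\]
Clearly $v_N''<0$ on $[0,1]$. We have
\[
L(t^m)=m\big[\kappa(m-1)+4\big]t^{m-1}-\big[\kappa m(m-1)+8m-2\big]t^m.
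\]
The constant term of $Lv_N$ is $4\gamma-4b_1=0$, and the coefficient of $t^N$ is $[\kappa N(N-1)+8N-2]b_N>0$. For $1\le m<N$ the coefficient of $t^m$ is, by \eqref{gam},
\[
b_m\big[\kappa m(m-1)+8m-2-(m-\gamma)(\kappa m+4)\big]=(2-4\gamma)(m-1)b_m\ge0.
\]
Hence $Lv_N\ge0$ on $[0,1]$.

As $N\to\infty$, the polynomials $v_N$ converge uniformly to $v_\infty=(1-t)^\gamma-(1-2\gamma)$. We have $J(1)=\frac12$, and the substitution $r=1-t$ gives
\[
J\big((1-t)^\gamma\big)=6\int_0^1r^{\gamma+1}(1-r)(5-9r)\,dr=\frac{12(1-2\gamma)}{(\gamma+2)(\gamma+3)(\gamma+4)}.
\]
Therefore
\[
J(v_\infty)=(1-2\gamma)\Big[\frac{12}{(\gamma+2)(\gamma+3)(\gamma+4)}-\frac12\Big]<0,
\]
and $v=v_N$ has the required properties when $N$ is large. (For $\alpha=6$ we have $\gamma=\frac5{11}$, and $N=7$ suffices.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $v$ from Lemma~\ref{poly}. Since $Lv\ge0$, the quantity \eqref{low} is at least $2-\frac16c_1\varepsilon^2$ for a suitable $c_1$. This is the curvature bound. By \eqref{ray} we have $\bar\lambda_1\le4-c_2\varepsilon$ for small $\varepsilon$, with $c_2=-4J(v)>0$. For $\alpha=6$ and $k_0=12-c_1\varepsilon^2$ we conclude that $\bar\lambda_1<\frac13k_0$ when $\varepsilon$ is small.
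\end{proof}

\begin{cor}\label{Pneg}
For the structures of Theorem~\ref{counter} with $\alpha=6$ and $\varepsilon$ small, every first eigenfunction $f$ has $\mathcal P(f)<0$. After a qc-homothety these structures satisfy $Ric+6T^0\ge12g$ and $\lambda_1=4$, although they are not qc-Einstein.
\end{cor}

\begin{proof}
By \eqref{xi}, on any qc seven-manifold
\[
P_f(X)=-d(\lap f)(X)-4g(W,X)-4S\,df(X)+4T^0(X,\gr).
\]
In the compact case \eqref{W}, \eqref{A} and \eqref{ric} turn this into the identity, cf.\ \cite[Section 4]{IPV2},
\[
\mathcal P(f)=\int_M\Big[2(\lap f)^2-\tfrac43|A|^2-\tfrac23(Ric+6T^0)(\gr,\gr)\Big]\vol.
\]
For an eigenfunction with $\lambda<\frac13k_0$ the right-hand side is negative. A qc-homothety multiplies $\lambda_1$ and $k_0$ by the same factor, so we can arrange that $\lambda_1=4$ and $k_0>12$. The torsion does not vanish, by \eqref{bar} and $v''<0$.
\end{proof}

\begin{rmrk}
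For $h=1+\varepsilon t$, the formulas \eqref{bar} give $\bar T^0=0$, while $\bar S=2+4\varepsilon$ at $t=0$ and $\bar S=2-2\varepsilon$ at $t=1$. So in dimension seven the vanishing of the torsion does not force $S$ to be constant. This is at variance with \cite[Theorem 1.1]{IMV3}. The last step of the proof given there uses a list of the conformal factors on the quaternionic Heisenberg group which produce qc-Einstein structures, and for $n=1$ that list omits, for example, $1+|q|^2$. We make no use of that theorem.
\end{rmrk}

\section{Proof of Theorems~\ref{main} and \ref{csc}}

For the cases of equality we use the following result, in which the constancy of $S$ is a hypothesis.

\begin{thrm}[{\cite[Corollary 1.2]{IPV2}}]\label{obata}
On a compact qc manifold of dimension seven with $T^0=0$ and $S=2$ we have $\lambda_1\ge4$, with equality if and only if it is the unit 3-Sasakian sphere.
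\end{thrm}

In both proofs $f$ is an eigenfunction for $\lambda=\lambda_1>0$ with $\int_M|\gr|^2\vol=1$, and $p=\int_M|\Xi|^2\vol$. From \eqref{A} we have
\begin{equation}\label{plow}
12p\ge\int_M(6Sg+2T^0)(\gr,\gr)\vol-\tfrac34\lambda.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $S_0=\frac16k_0$, $\delta=\frac16(k_1-k_0)$ and $\sigma=S-S_0$. By \eqref{ric}, the conditions \eqref{cond} say that
\begin{equation}\label{pinch}
-\tfrac35\sigma g\le T^0\le\tfrac32(\delta-\sigma)g.
\end{equation}
Taking traces, we get $0\le\sigma\le\delta$. The right-hand side of \eqref{est} is $2S_0-2\delta$. We assume that
\begin{equation}\label{ass}
\lambda\le2S_0-2\delta
\end{equation}
and show that then $\lambda=2S_0-2\delta$ and $\delta=0$.

Since $\lambda>0$, \eqref{ass} implies $S_0>\delta$. By \eqref{pinch} we have $6Sg+2T^0\ge6S_0g$, so \eqref{plow} gives $12p\ge\frac92S_0+\frac32\delta>6\delta$. Thus
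\begin{equation}\label{sp}
0\le\sigma\le\delta<2p.
\end{equation}
We apply Proposition~\ref{key} with $\tau=\frac35\sigma$. By \eqref{sp},
\[
K_1=\tfrac{112}{45}p\sigma-\tfrac{172}{225}\sigma^2\ge\tfrac{24}{25}p\sigma,\qquad
K_2=\tfrac{208}{15}p\sigma-\tfrac{108}{25}\sigma^2\ge5p\sigma.
\]
Lemma~\ref{alg}\,b) applies to both sides of \eqref{pinch}. The geometric mean of the two resulting bounds is $|T_\Xi|^2\le\frac95\sigma(\delta-\sigma)|\Xi|^2$. Using \eqref{sp} once more, we find
\[
\tfrac83\sigma|\Xi|^2+\frac{25}{36p}|T_\Xi|^2\le\Big[\tfrac83\sigma+\tfrac52(\delta-\sigma)\Big]|\Xi|^2=\Big[\tfrac83\delta-\tfrac16(\delta-\sigma)\Big]|\Xi|^2.
\]
Hence \eqref{master} yields
\begin{equation}\label{fin}
\tfrac43p\,(\lambda-2S_0+2\delta)\ge\int_M\Big[\tfrac{24}{25}p\,\sigma|\gr|^2+\tfrac16(\delta-\sigma)|\Xi|^2\Big]\vol\ge0.
\end{equation}
Together with \eqref{ass} this gives $\lambda=2S_0-2\delta$, and \eqref{est} is proved.

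Moreover, in this case both terms of the integrand in \eqref{fin} vanish identically. The open set $\{\Xi\ne0\}$ is not empty because $p>0$, and by \eqref{xi} the gradient $\gr$ cannot vanish identically on it. At a point where $\Xi\ne0$ and $\gr\ne0$ we get $\sigma=0$ and $\sigma=\delta$. So $\delta=0$, that is, $k_0=k_1$. Then \eqref{pinch} shows that $S=S_0$ and $T^0=0$ on all of $M$, and $\lambda=2S$. After a qc-homothety $S=2$ and $\lambda=4$, so $M$ is the 3-Sasakian sphere by Theorem~\ref{obata}. Conversely, if $M$ is qc-homothetic to the sphere and $k_0=k_1$, then $k_0=6S$ and $\lambda_1=2S=\frac13k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{csc}]
By \eqref{ric}, the hypothesis says that $T^0\ge-\tau g$ for the constant $\tau=\frac1{18}(6S-k_0)$. Here $\tau\ge0$ because $T^0$ is trace-free, and $S>3\tau$ because $k_0>0$. We assume that
\[
\lambda\le\tfrac13k_0=2S-6\tau.
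\]
Then \eqref{plow} gives $12p\ge\frac92S+\frac52\tau>16\tau$, so $p>\frac43\tau$. We apply Proposition~\ref{key} with $S_0=S$ and $\sigma=0$. We have
\[
K_1=-\tfrac{128}{27}p\tau-\tfrac{227}{81}\tau^2\le0,\qquad K_2=\tfrac{128}9p\tau-\tfrac{169}{27}\tau^2\ge0,
\]
and $\frac{25}{36p}\int_M|T_\Xi|^2\vol\le\frac{25}{18}\tau^2$ by Lemma~\ref{alg}\,b). Therefore \eqref{master} implies
\[
0\ge\tfrac43p\,(\lambda-2S+6\tau)\ge\tfrac{88}{27}p\tau-\tfrac{679}{162}\tau^2\ge\tfrac{25}{162}\tau^2.
\]
It follows that $\tau=0$ and $\lambda=2S=\frac13k_0$, which proves the estimate. In this case $T^0=0$ and $Ric=k_0g$, and Theorem~\ref{obata} identifies $M$ with the 3-Sasakian sphere up to a qc-homothety. The converse holds because $\lambda_1=2S$ on the sphere.
\end{proof}

\end{document}
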